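\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbb{E}_\mu}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\operatorname{SU}(2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\CMLSI}{CMLSI}

\begin{document}

\title[A short proof of CMLSI for sub-Laplacians]{A short proof of the matrix-valued modified logarithmic Sobolev inequality for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a H\"ormander sub-Laplacian on a compact connected manifold satisfies a modified log-Sobolev inequality for matrix-valued functions, uniformly in the size of the matrices. This was shown by Gao and Gordina under a gradient estimate, and by Gao, Junge, LaRacuente and Li in general. Our argument rests on one matrix inequality, which is proved by completing a square. It also gives a better constant, equal to $4/5$ for the canonical sub-Laplacian on $\SU$.
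\end{abstract}
\maketitle

\section{Introduction}

Logarithmic Sobolev inequalities, introduced by L.~Gross \cite{Gross}, are a basic tool for measuring how fast a Markov semigroup reaches equilibrium (see \cite{BGL}). Their matrix-valued versions are of interest in quantum information theory, because they transfer to quantum Markov semigroups through group representations \cite{GJL}.

Let $P_t=e^{t\cL}$ be a symmetric Markov semigroup on a probability space $(\Omega,\mu)$. The \emph{complete modified log-Sobolev inequality} $\CMLSI(\lambda)$ asks that
\begin{equation}\label{eq:CMLSI}
\int\tr(f\ln f)\,d\mu-\tr\big(\bE f\ln\bE f\big)\leqslant-\frac1{2\lambda}\int\tr\big((\cL f)\ln f\big)\,d\mu
\end{equation}
for all $n\geqslant1$ and all $n\times n$ matrix-valued densities $f$, where $\bE f=\int f\,d\mu$. We write $D(f\|\bE f)$ for the left side and $I(f)/2\lambda$ for the right side. For heat semigroups on compact Riemannian manifolds, \eqref{eq:CMLSI} was derived from Ricci curvature bounds in \cite{JLLR,BGJ}.

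Such bounds are not available for a sub-Laplacian $\cL=-\sum_{i=1}^kX_i^*X_i$ whose vector fields satisfy H\"ormander's condition. On compact manifolds the case $n=1$ is due to P.~{\L}ugiewicz and B.~Zegarli\'nski \cite{LZ}, by a method that does not extend to matrices. L.~Gao and M.~Gordina \cite[Theorems 1.1 and 3.6]{GG} proved a CMLSI under the additional assumption
\begin{equation}\label{eq:GE}
\sum_i|X_iP_tf|^2\leqslant C(t)\,P_t\Big(\sum_i|X_if|^2\Big),\qquad\int_0^{t_0}C(t)\,dt<\infty.
\end{equation}
L.~Gao, M.~Junge, N.~LaRacuente and H.~Li \cite{GJLL} then removed \eqref{eq:GE}, as a consequence of a theorem on quantum channels. Theirs is the simplest earlier proof that we know. Related criteria in finite dimension or finite index appear in \cite{GR,GaoGuo,GaoWang,LWW}.

In this paper we give a direct proof. Let $p_t(x,y)$ be the heat kernel with respect to $\mu$, and put $\eps(t)=\sup_yp_t(y,y)-1$.

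\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $M$ be a connected manifold without boundary with a smooth probability measure $\mu$. Let $P_t$ be the Markov semigroup generated by $\cL=-\sum_{i=1}^kX_i^*X_i$, where $X_1,\dots,X_k$ satisfy H\"ormander's condition. Suppose that $M$ is compact or, more generally, that $p_{t_0}$ is bounded for some $t_0>0$. Then $\eps(T)<\frac12$ for all large $T$, and for each such $T$ the semigroup satisfies $\CMLSI(\lambda)$ with
\[
\lambda=\frac{2(1-2\eps(T))}{T}>0.
\]
\end{theorem}

This contains the main theorem of \cite{GG}. Compactness and connectedness are not written in the statement there, but they are in force: its proof uses the ultracontractivity and the spectral gap that they provide (see \cite[Section 2.2]{GG}). The statement is false without an assumption of this kind, as we show in Section \ref{sec:final}. Theorem \ref{thm:intro} applies whenever those two properties hold, and it does not need \eqref{eq:GE}.

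The proof consists of adding the two estimates
\begin{equation}\label{eq:two}
D(f\|P_Tf)\leqslant\frac T4I(f),\qquad D(f\|\bE f)-D(f\|P_Tf)\leqslant2\eps(T)D(f\|\bE f).
\end{equation}
The idea of passing through $D(f\|P_Tf)$ comes from \cite{GJLL}. Our contribution is that both estimates follow in a few lines from Jensen's inequality for the Hessian of the entropy, the first by one integration by parts and the second by Taylor's formula. We use no data processing inequality, no comparison in completely positive order, no discretization of time and no gradient estimate.

The constant in Theorem \ref{thm:intro} is easy to evaluate. Let $X,Y,Z$ be a basis of $\mathfrak{su}(2)$ with $[X,Y]=2Z$, $[Y,Z]=2X$ and $[Z,X]=2Y$.

\begin{cor}\label{cor:su2}
The sub-Laplacian $X^2+Y^2$ on $\SU$ satisfies $\CMLSI(4/5)$. So does the quantum Markov semigroup $S_t$ on $\bM_m$ generated by
\[
\rho\mapsto[\phi(X),[\phi(X),\rho]]+[\phi(Y),[\phi(Y),\rho]],
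\]
for every $m$ and every representation $\phi$ of $\mathfrak{su}(2)$ by skew-Hermitian $m\times m$ matrices.
\end{cor}

In \cite{GG} the constant for $\SU$ is expressed through the constant in the gradient estimate of F.~Baudoin and M.~Bonnefont \cite{BB}.

Section \ref{sec:prelim} collects the definitions and some standard facts. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:intro} and Corollary \ref{cor:su2}. In Section \ref{sec:final} we discuss the hypotheses and compare the argument with earlier ones.

\subsection*{Notation}
We write $\bM_n$ for the complex $n\times n$ matrices, $\tr$ for the usual trace and $\I$ for the identity matrix. The letters $A,B$ stand for positive definite matrices and $U,V$ for Hermitian ones. We set $h(A)=\tr(A\ln A)$, extended by continuity to semidefinite matrices. The operators $P_t$, $\cL$, $X_i$ and $\bE$ act entrywise on matrix-valued functions.

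\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic Sobolev inequalities}
Let $P_t=e^{t\cL}$ be a symmetric Markov semigroup on $(\Omega,\mu)$, so that in particular $P_t1=1$. A \emph{density} is a positive semidefinite function $f:\Omega\to\bM_n$ with $\int\tr f\,d\mu=1$. Since \eqref{eq:CMLSI} is homogeneous in $f$, we ignore this normalization. The relative entropy and the Fisher information are
\[
D(f\|g)=\int\tr\big(f(\ln f-\ln g)\big)\,d\mu,\qquad I(f)=-\int\tr\big((\cL f)\ln f\big)\,d\mu.
\]
Thus $D(f\|\bE f)=\int h(f)\,d\mu-h(\bE f)$. If $f$ is not bounded below by a positive multiple of $\I$, we read $I(f)$ as $\liminf_{\delta\downarrow0}I(f+\delta\I)$.

\begin{definition}
The semigroup satisfies $\CMLSI(\lambda)$ if $2\lambda D(f\|\bE f)\leqslant I(f)$ for every $n$ and every $\bM_n$-valued density $f$ with entries in $\dom(\cL)$.
\end{definition}

We call $f$ \emph{regular} if its entries lie in $\dom(\cL)$ and $c\I\leqslant f\leqslant C\I$ for some constants $0<c\leqslant C$. Then $P_tf$ is regular with the same bounds, and $t\mapsto P_tf$ is a $C^1$ curve in $L^2$. The following reduction is standard (cf.\ \cite[Appendix]{BGJ}).

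\begin{lemma}\label{lem:regular}
If $2\lambda D(f\|\bE f)\leqslant I(f)$ for all regular $f$, then $\CMLSI(\lambda)$ holds, and every density satisfies
\begin{equation}\label{eq:decay}
D(P_tf\|\bE f)\leqslant e^{-2\lambda t}D(f\|\bE f).
\end{equation}
\end{lemma}

\begin{proof}
If $c\I\leqslant f\leqslant C\I$, then $P_tf$ is regular for $t>0$ and $\frac d{dt}D(P_tf\|\bE f)=-I(P_tf)$, which gives \eqref{eq:decay}. For any density of finite entropy, apply this to $f1_{\{\tr f\leqslant N\}}+N^{-1}\I$ and let $N\to\infty$, using dominated convergence on the right and Fatou's lemma on the left. Finally, let $f\in\dom(\cL)$ be a density and $g=f+\delta\I$. By \eqref{eq:decay} and the convexity of $h$,
\[
(1-e^{-2\lambda t})D(g\|\bE g)\leqslant\int\big(h(g)-h(P_tg)\big)\,d\mu\leqslant\int\tr\big((g-P_tg)\ln g\big)\,d\mu.
\]
Divide by $t$, let $t\downarrow0$, and then let $\delta\downarrow0$.
\end{proof}

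\subsection{Sub-Laplacians}
Let $M$ be a connected manifold without boundary and $\mu$ a probability measure with smooth positive density. Let $X_1,\dots,X_k$ be smooth real vector fields satisfying \emph{H\"ormander's condition}: together with their iterated brackets they span every tangent space. We realize $\cL=-\sum_iX_i^*X_i$ as the Friedrichs extension from $C_c^\infty(M)$, with form domain $\cF$. The identity $P_t1=1$ is automatic for compact $M$, and is otherwise part of the assumption that $P_t$ is Markov.

We use two rules of calculus. The first is integration by parts:
\begin{equation}\label{eq:ibp}
-\int\tr(w\,\cL u)\,d\mu=\sum_i\int\tr\big((X_iw)(X_iu)\big)\,d\mu
\end{equation}
when $w$ has entries in $\cF$ and $u$ has entries in $\dom(\cL)$. The second is the chain rule. If a vector-valued function $u$ has components in $\cF$ and values in a compact set, and $\varphi$ is smooth near that set, then $\varphi(u)\in\cF$ and $X_i\varphi(u)=\varphi'(u)[X_iu]$. This follows by approximating $u$ from $C_c^\infty(M)$, since $1\in\cF$.

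By H\"ormander's theorem \cite{Hormander}, the operators $\cL$ and $\partial_t-\cL$ are hypoelliptic, so $P_t$ has a smooth symmetric kernel $p_t(x,y)$. The semigroup law gives
\begin{equation}\label{eq:kernel}
\int\big(p_{t/2}(x,y)-1\big)^2\,d\mu(x)=p_t(y,y)-1\leqslant\eps(t).
\end{equation}
By Cauchy--Schwarz, $\eps(t)$ is also the norm of $P_t-\bE:L^1\to L^\infty$.

\begin{lemma}\label{lem:mixing}
If $p_{t_0}$ is bounded, in particular if $M$ is compact, then $-\cL$ has a spectral gap $\gamma>0$, and $\eps(t)\leqslant e^{-\gamma(t-t_0)}\eps(t_0)$ for $t\geqslant t_0$.
\end{lemma}

\begin{proof}
The operator $P_{t_0}$ is Hilbert--Schmidt, so $\cL$ has discrete spectrum. If $\cL u=0$, then $u$ is smooth and $X_iu=0$ for all $i$. All brackets then annihilate $u$, so $u$ is constant. Hence $\gamma>0$. Now use \eqref{eq:kernel} and the fact that $P_{(t-t_0)/2}$ maps the mean zero function $p_{t_0/2}(\cdot,y)-1$ to $p_{t/2}(\cdot,y)-1$.
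\end{proof}

\section{Convexity and Fisher information}\label{sec:main}

\subsection{Complete entropy estimates}
The derivatives $h''(A)$ and $h'''(A)$ are symmetric multilinear forms on Hermitian matrices. Let $J_A$ be the derivative of the matrix logarithm at $A$. Since $h'(A)[U]=\tr(U\ln A)+\tr U$, we have
\[
h''(A)[U,V]=\tr(U\,J_AV),\qquad h'''(B)[A,V,V]=\frac{d^2}{dr^2}\Big|_{r=0}\tr\big(A\ln(B+rV)\big).
\]
Write $Q_A(U)=h''(A)[U,U]$. In an eigenbasis of $A$, with eigenvalues $a_j$, the map $J_A$ multiplies the $(j,l)$ entry by the divided difference $\frac{\ln a_j-\ln a_l}{a_j-a_l}$. Therefore
\begin{equation}\label{eq:Q}
Q_A(U)=\int_0^1\sum_{j,l}\frac{|U_{jl}|^2}{sa_j+(1-s)a_l}\,ds.
\end{equation}
By \eqref{eq:ibp} and the chain rule, $I(f)=\sum_i\int Q_f(X_if)\,d\mu$ for regular $f$.

The next lemma is the only matrix inequality behind \eqref{eq:two}. Part i) is due to E.~Lieb \cite{Lieb}, and the way of proving it is also known (cf.\ \cite{LR}). Part ii) is its infinitesimal form.

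\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[i)] Let $\nu$ be a nonzero finite measure, and let $A$ and $U$ be integrable functions with positive definite and Hermitian values respectively. Then
\[
Q_{\int A\,d\nu}\Big(\int U\,d\nu\Big)\leqslant\int Q_A(U)\,d\nu.
\]
\item[ii)] For positive definite $A,B$ and Hermitian $U,V$,
\[
2h''(B)[U,V]+h'''(B)[A,V,V]\leqslant Q_A(U).
\]
In particular (take $U=0$), the function $B\mapsto\tr(A\ln B)$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square in each entry shows that the sum in \eqref{eq:Q} equals
\[
\max_{W\in\bM_n}\Big\{2\operatorname{Re}\tr(W^*U)-s\tr(AWW^*)-(1-s)\tr(AW^*W)\Big\}.
\]
The expression in braces is linear in $(A,U)$, and the maximum of an integral is at most the integral of the maximum. Integrating in $s$ gives i). For a measure with two atoms of masses $1$ and $r$, part i) reads
\[
Q_{B+rA}(V+rU)\leqslant Q_B(V)+rQ_A(U),
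\]
with equality at $r=0$. Differentiating at $r=0$ gives ii).
\end{proof}

We now prove the two estimates in \eqref{eq:two}.

\begin{prop}\label{prop:first}
For regular $f$ and $T>0$, we have $D(f\|P_Tf)\leqslant\frac T4I(f)$.
\end{prop}

\begin{proof}
Put $u=P_tf$. We may differentiate under the integral, because the logarithm has bounded derivatives on $\{c\I\leqslant A\leqslant C\I\}$. The symmetry of $h''$, then \eqref{eq:ibp} and the chain rule, give
\begin{align*}
\frac d{dt}D(f\|P_tf)&=-\int\tr\big(f\,J_u\cL u\big)\,d\mu=-\int\tr\big((J_uf)\,\cL u\big)\,d\mu\\
&=\sum_i\int\Big(h''(u)[X_if,X_iu]+h'''(u)[f,X_iu,X_iu]\Big)\,d\mu.
\end{align*}
By Lemma \ref{lem:convex} ii) with $A=f$, $B=u$, $U=\frac12X_if$ and $V=X_iu$, the integrand is at most $\frac14Q_f(X_if)$. So the derivative is at most $\frac14I(f)$, and $D(f\|P_0f)=0$.
\end{proof}

\begin{prop}\label{prop:second}
For regular $f$ and $T>0$ with $\eps(T)<\infty$,
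\[
D(f\|\bE f)-D(f\|P_Tf)\leqslant2\eps(T)D(f\|\bE f).
\]
\end{prop}

\begin{proof}
Put $\sigma=\bE f$ and $g=f-\sigma$. The concave function $B\mapsto\tr(A\ln B)$ lies below its tangent at $\sigma$, so
\begin{equation}\label{eq:tangent}
\begin{aligned}
D(f\|\sigma)-D(f\|P_Tf)&=\int\tr\big(f(\ln(\sigma+P_Tg)-\ln\sigma)\big)\,d\mu\\
&\leqslant\int h''(\sigma)[f,P_Tg]\,d\mu=\int Q_\sigma(P_{T/2}g)\,d\mu.
\end{aligned}
\end{equation}
In the last step we replaced $f$ by $g$, as $P_Tg$ has mean zero, and used the symmetry of $P_{T/2}$.

The function $s\mapsto\int h(\sigma+sg)\,d\mu$ has derivative zero at $s=0$. By Taylor's formula there is $s\in(0,1)$ such that $f_s=\sigma+sg$ satisfies
\begin{equation}\label{eq:taylor}
\int Q_{f_s}(g)\,d\mu=2D(f\|\sigma).
\end{equation}
Now $f_s$ is positive definite with mean $\sigma$, and $P_{T/2}g(x)$ is the mean of $(p_{T/2}(x,\cdot)-1)g$. Hence Lemma \ref{lem:convex} i) gives
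\begin{equation}\label{eq:jensen}
Q_\sigma\big(P_{T/2}g(x)\big)\leqslant\int\big(p_{T/2}(x,y)-1\big)^2\,Q_{f_s(y)}\big(g(y)\big)\,d\mu(y).
\end{equation}
Integrate in $x$. By \eqref{eq:kernel} and \eqref{eq:taylor}, the last integral in \eqref{eq:tangent} is at most $2\eps(T)D(f\|\sigma)$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $M$ is compact, or that $p_{t_0}$ is bounded for some $t_0>0$. Then $\eps(T)<\frac12$ for all large $T$, and for each such $T$ the semigroup $P_t$ satisfies $\CMLSI\big(2(1-2\eps(T))/T\big)$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem:mixing}. Adding Propositions \ref{prop:first} and \ref{prop:second} gives
\[
\big(1-2\eps(T)\big)D(f\|\bE f)\leqslant\frac T4I(f)
\]
for all regular $f$ of any matrix size, and Lemma \ref{lem:regular} applies.
\end{proof}

\subsection{Applications to the sub-Laplacian on $\SU$}
We regard $X,Y,Z$ as left-invariant vector fields and take $\mu$ to be the Haar probability measure. Then $\cL=X^2+Y^2$ is a sub-Laplacian, and H\"ormander's condition holds because $[X,Y]=2Z$.

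\begin{proof}[Proof of Corollary \ref{cor:su2}]
In the irreducible representation of dimension $d+1$, the operator $X^2+Y^2+Z^2$ is the scalar $-d(d+2)$, and $Z$ has the eigenvalues $i(d-2j)$ for $0\leqslant j\leqslant d$. So $-\cL$ has the eigenvalues $d(d+2)-(d-2j)^2\geqslant2d$ there. By the Peter--Weyl theorem this representation occupies $(d+1)^2$ dimensions of $L^2(\mu)$. By invariance, $p_t(y,y)$ is constant and equals the trace of $P_t$. Hence
\[
\eps(2)\leqslant\sum_{d\geqslant1}(d+1)^2e^{-4d}=\frac{1+e^{-4}}{(1-e^{-4})^3}-1<\frac1{10},
\]
and Theorem \ref{thm:main} with $T=2$ gives $\CMLSI(4/5)$.

For $S_t$ we use the transference argument of \cite{GJL}. Let $\pi$ be the unitary representation of $\SU$ with differential $\phi$. For a density matrix $\rho$, put $f(x)=\pi(x)\rho\pi(x)^*$. Then $P_tf(x)=\pi(x)S_t(\rho)\pi(x)^*$, and $\bE f=E\rho$, where $E$ is the conditional expectation onto the commutant of $\pi$, the fixed algebra of $S_t$. So \eqref{eq:decay} becomes
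\[
D(S_t\rho\|E\rho)\leqslant e^{-8t/5}D(\rho\|E\rho).
\]
Replacing $\phi$ by $\phi\otimes\I$ gives the same bound for every matrix amplification of $S_t$.
\end{proof}

The spectral gap of $X^2+Y^2$ is $2$. Linearizing \eqref{eq:CMLSI} at a constant function therefore shows that the optimal constant on $\SU$ lies between $4/5$ and $2$.

\section{Final discussion}\label{sec:final}

We first explain why H\"ormander's condition and \eqref{eq:GE} alone do not imply a CMLSI. On a disconnected manifold, locally constant densities violate \eqref{eq:CMLSI}. For a connected example, take $M=\mathbb{R}$, $X_1=d/dx$ and $d\mu=c\,e^{-\sqrt{1+x^2}}dx$. The potential is convex, so \eqref{eq:GE} holds with $C(t)=1$ by the Bakry--\'Emery criterion. But a log-Sobolev inequality forces Gaussian tails, so \eqref{eq:CMLSI} fails already for $n=1$ (see \cite[Chapters 3 and 5]{BGL} for both facts).

The proof in \cite{GG} lifts \eqref{eq:GE} to matrices by Lieb's concavity theorem, and inverts an inequality between weighted sub-Laplacians to bound $I(P_tf)$ by $I(f)$. It then needs a separate entropy contraction estimate. In our proof the Fisher information of $P_tf$ never has to be bounded above, which is why \eqref{eq:GE} disappears.

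The proof in \cite{GJLL} has the same outline as ours. There the first step is an entropy difference lemma \cite[Lemma 2.1]{GJLL}, based on data processing and the operator Jensen inequality. Iterating it and letting the time step tend to zero gives Proposition \ref{prop:first} with $T/2$ in place of $T/4$. We differentiate once instead. For $n=1$ our computation is the classical inequality $-\int f\,\frac{\cL u}{u}\,d\mu\leqslant\frac14I(f)$ that underlies the Donsker--Varadhan formula \cite{DV}.

The second step in \cite{GJLL} is an approximate projection lemma \cite[Lemma 2.3]{GJLL}. It starts from two-sided bounds on $P_T$ in completely positive order and compares the forms $Q_A$ at different base points, following \cite{GR}, where Taylor's formula for $h$ is also used. The linearization \eqref{eq:tangent} appears in the work of Z.~Liu, J.~Wan and J.~Wu on finite-index subfactors \cite[Lemma 3.4]{LWW}. They continue with a bound $f\leqslant C\,\bE f$ valid for all densities, which does not exist on a manifold. The single application of Jensen's inequality in \eqref{eq:jensen} replaces all of these order comparisons. When $\eps(T)\leqslant\frac1{10}$, we obtain $\lambda=\frac8{5T}$, while \cite[Theorem 1.1]{GJLL} gives $\lambda=\frac1{2T}$.

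The result of \cite{GJLL} is more general than ours, since it covers symmetric quantum Markov semigroups, whereas we use the chain rule and a scalar heat kernel. We do not know whether the boundedness of $p_{t_0}$ in Theorem \ref{thm:main} can be replaced by the scalar log-Sobolev inequality.

\end{document}
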